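\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amssymb,mathrsfs}
\usepackage[all]{xy}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\cocone}{cocone}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dto}[1]{\stackrel{#1}{\dashrightarrow}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Associativity of Hall algebras]{A short proof of the associativity of Hall algebras of extriangulated categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang, Wei and Zhang attached an associative Hall algebra to an extriangulated category satisfying a homological finiteness condition. We give a short proof of their theorem, in which To\"en's formula and associativity come from a single count.
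\end{abstract}

\maketitle

\section{Introduction}
The structure constants of the Hall algebra of a finitary abelian category count subobjects \cite{Ri}. Associativity holds because both bracketings of a triple product count chains $U\subseteq V\subseteq M$. Hubery \cite{Hu} carried the construction over to exact categories. In a triangulated category one counts morphisms with a prescribed cone, and a correction factor is needed. This was found by To\"en \cite{To} for dg categories, and Xiao and Xu \cite{XX1} then removed the enhancement. One may count either the first or the second arrow of a triangle. The equality of the two resulting numbers is known as To\"en's formula.

The extriangulated categories of Nakaoka and Palu \cite{NP} include both settings. Using the higher extensions of \cite{GNP}, Wang, Wei and Zhang \cite{WWZ} constructed Hall algebras in this generality. They first establish To\"en's formula, by decomposing morphisms and computing stabilizers for several group actions. They then apply a refinement of it to homotopy cartesian squares to obtain associativity.

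A second approach counts extensions. It goes back to Kontsevich and Soibelman \cite{KS}. See \cite[Section 4]{XX2} for triangulated categories, and \cite[Proposition 2.7]{Ha} for a short argument using an enhancement. Recently Chen, Ding and Xu \cite{CDX} proved associativity for a more general product by comparing two affine spaces of lifts of extensions, and reached extriangulated categories by means of defect functors. In this approach, the passage to numbers of inflations and deflations is a separate step, given by formulas of Riedtmann--Peng type.

We show that neither To\"en's formula nor a Riedtmann--Peng formula has to be proved separately. Let $\ast$ be the product defined by counting inflations and $\bullet$ the product defined by counting deflations. Without knowing that they agree, we prove
\begin{equation}\label{intro}
(a\ast b)\bullet c=a\ast(b\bullet c)
\end{equation}
by writing both sides as one sum over the complexes $Z\to M\to Y$ formed by an inflation and a deflation. These complexes take the place of the chains $U\subseteq V\subseteq M$. The zero object is a right unit for $\ast$ and a left unit for $\bullet$. Substituting it for $b$ gives $a\bullet c=a\ast c$, which is To\"en's formula, and then \eqref{intro} is the associative law.

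Section 2 collects the facts on extriangulated categories that we use. Section 3 compares the two ways of taking the homology of a complex $Z\to M\to Y$. In Section 4 we prove the main theorem of \cite{WWZ}, and in Section 5 its left locally homologically finite counterpart. The last section says what is taken from earlier proofs and what is avoided.

We fix a finite field $k$ and an essentially small Krull--Schmidt $k$-linear extriangulated category $(\Cc,\E,\mathfrak{s})$. In particular, idempotents split in $\Cc$, and $X\oplus M\cong X'\oplus M$ implies $X\cong X'$. We write $[X]$ for the isomorphism class of an object $X$ and $|S|$ for the number of elements of a finite set $S$.

\section{Preliminaries}
We refer to \cite[Definition 2.12]{NP} for the axioms, which are self-dual. Each $\delta\in\E(C,A)$ is realized by an \emph{$\E$-triangle}
$$A\xrightarrow{x}B\xrightarrow{y}C\dto{\delta},$$
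determined up to an isomorphism of the middle term. The pair $(x,y)$ is a \emph{conflation}, $x$ is an \emph{inflation} with $\cone(x)=C$, and $y$ is a \emph{deflation} with $\cocone(y)=A$. As usual, $a_*\delta=\E(C,a)(\delta)$ and $c^*\delta=\E(c,A)(\delta)$. We need the following properties and their duals.

\begin{enumerate}
\item[(E1)] Split sequences are conflations, and so are direct sums of conflations. This is part of (ET2). Since idempotents split, every split monomorphism is an inflation.
\item[(E2)] Cones are unique. More precisely, if $A\xrightarrow{x}B\xrightarrow{y}C\dto{\delta}$ and $A\xrightarrow{x}B\xrightarrow{y'}C'\dto{\delta'}$ are $\E$-triangles, then $y'=cy$ and $\delta=c^*\delta'$ for some isomorphism $c:C\to C'$. This is (ET3) together with \cite[Corollary 3.6]{NP}.
\item[(E3)] Let $i:Z\to A$ be an inflation and $A\xrightarrow{g'}M\xrightarrow{g}Y\dto{\gamma}$ an $\E$-triangle. Then there are an $\E$-triangle $Z\xrightarrow{g'i}M\xrightarrow{f'}B\dto{\eta}$ and a deflation $p:B\to Y$ such that
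$$pf'=g,\qquad i_*\eta=p^*\gamma,\qquad \cone(i)\cong\cocone(p).$$
This is part of (ET4). In particular, a composite of inflations is an inflation.
\end{enumerate}
In (E3), the $\E$-triangle beginning with $g'i$ may be prescribed in advance: compose $p$ with the isomorphism supplied by (E2).

Put $\E^0=\Hom$, and for $n\geq1$ let $\E^n$ be the higher extension bifunctors of \cite{GNP}, so that $\E^1=\E$.

\begin{proposition}[{\cite[Proposition 3.3]{NP}, \cite[Theorem 3.5]{GNP}}]\label{les}
For an $\E$-triangle $A\to B\to C\dto{\delta}$ and an object $T$, there are long exact sequences
\begin{gather*}
\E^0(T,A)\to\E^0(T,B)\to\E^0(T,C)\to\E^1(T,A)\to\E^1(T,B)\to\cdots,\\
\E^0(C,T)\to\E^0(B,T)\to\E^0(A,T)\to\E^1(C,T)\to\E^1(B,T)\to\cdots.
\end{gather*}
Their first connecting maps are $c\mapsto c^*\delta$ and $a\mapsto a_*\delta$, respectively.
\end{proposition}

The next lemma is known \cite[Theorem B]{Kl}, and it is vacuous for triangulated categories. We include a proof for completeness.

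\begin{lemma}\label{wic}
Let $i:Z\to A$ and $h:A\to M$ be morphisms. If $hi$ is an inflation, then so is $i$. Dually, if $hi$ is a deflation, then so is $h$.
\end{lemma}
\begin{proof}
By (E1), the morphism
$$\begin{pmatrix}i\\0\end{pmatrix}
=\begin{pmatrix}1&0\\-h&1\end{pmatrix}
\begin{pmatrix}1&0\\0&hi\end{pmatrix}
\begin{pmatrix}i\\1\end{pmatrix}:Z\longrightarrow A\oplus M$$
is a composite of inflations, so it begins a conflation $Z\to A\oplus M\xrightarrow{y}N$. By Proposition \ref{les}, the projection $\pi:A\oplus M\to M$ factors as $\pi=ry$. Then $r$ is a split epimorphism, hence a deflation. The dual of (E3), applied to $r$ and $y$ with the split conflation $A\to A\oplus M\xrightarrow{\pi}M$ prescribed, gives an inflation $d:Z\to A$ with $\binom{1}{0}d=\binom{i}{0}$. Thus $i=d$ is an inflation.
\end{proof}

\section{Right locally homologically finite categories}
In Sections 3 and 4, the category $\Cc$ is \emph{right locally homologically finite}:
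$$\sum_{n\geq0}\dim_k\E^n(X,Y)<\infty\qquad\text{for all }X,Y\in\Cc.$$
Following \cite{WWZ}, put
$$[X,Y]=\prod_{n\geq0}|\E^n(X,Y)|^{(-1)^{n+1}}.$$

\begin{lemma}\label{weight}
For a conflation $A\xrightarrow{x}B\xrightarrow{y}C$ and an object $T$,
\begin{equation}\label{kernels}
|\Ker\Hom(T,x)|=\frac{[T,B]}{[T,A][T,C]},\qquad
|\Ker\Hom(y,T)|=\frac{[B,T]}{[A,T][C,T]}.
\end{equation}
\end{lemma}
\begin{proof}
Extend each sequence of Proposition \ref{les} to the left by the kernel of its first map. The result is a bounded exact sequence of finite groups, so the alternating product of their orders is $1$.
\end{proof}

Now let $f:Z\to M$ be an inflation and $g:M\to Y$ a deflation with $gf=0$. Choose $\E$-triangles
\begin{equation}\label{triangles}
Z\xrightarrow{f}M\xrightarrow{f'}B_f\dto{\eta}\qquad\text{and}\qquad
A_g\xrightarrow{g'}M\xrightarrow{g}Y\dto{\gamma}.
\end{equation}
The ways of filling in the diagram
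$$\xymatrix{
Z\ar@{=}[d]\ar@{.>}[r]^-{i}&A_g\ar[d]^-{g'}&\\
Z\ar[r]^-{f}&M\ar[r]^-{f'}\ar[d]^-{g}&B_f\ar@{.>}[d]^-{p}\\
&Y\ar@{=}[r]&Y}$$
form the two sets
$$I(f,g)=\{i:Z\to A_g\mid g'i=f\},\qquad D(f,g)=\{p:B_f\to Y\mid pf'=g\}.$$
Both are nonempty by Proposition \ref{les}, since $gf=0$. They are therefore cosets of $\Ker\Hom(Z,g')$ and $\Ker\Hom(f',Y)$, and Lemma \ref{weight} gives
\begin{equation}\label{sizes}
|I(f,g)|=\frac{[Z,M]}{[Z,A_g][Z,Y]},\qquad
|D(f,g)|=\frac{[M,Y]}{[Z,Y][B_f,Y]}.
\end{equation}
By Lemma \ref{wic}, $I(f,g)$ consists of inflations and $D(f,g)$ of deflations. For $X\in\Cc$, put
\begin{align*}
I(f,g)_X&=\{i\in I(f,g)\mid\cone(i)\cong X\},\\
D(f,g)_X&=\{p\in D(f,g)\mid\cocone(p)\cong X\}.
\end{align*}

In an abelian category $i$ and $p$ are unique, and both $\cone(i)$ and $\cocone(p)$ are the homology of $Z\to M\to Y$. In general these objects vary with $i$ and $p$, but they have the same distribution.

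\begin{proposition}\label{key}
For every $X\in\Cc$,
$$\frac{|I(f,g)_X|}{|I(f,g)|}=\frac{|D(f,g)_X|}{|D(f,g)|}.$$
\end{proposition}
\begin{proof}
Consider the maps
$$I(f,g)\xrightarrow{\ \varphi\ }\E(B_f,A_g)\xleftarrow{\ \psi\ }D(f,g),\qquad
\varphi(i)=i_*\eta,\quad\psi(p)=p^*\gamma.$$
By (E3), for every $i\in I(f,g)$ there is $p\in D(f,g)$ such that
\begin{equation}\label{match}
\varphi(i)=\psi(p)\qquad\text{and}\qquad\cone(i)\cong\cocone(p).
\end{equation}
Dually, for every $p\in D(f,g)$ there is $i\in I(f,g)$ satisfying \eqref{match}. Hence $\varphi$ and $\psi$ have the same image $\Theta$.

We claim that the isomorphism class of $\cone(i)$ depends only on $\varphi(i)$. If $\varphi(i)=\varphi(j)$, then $j=i+tf$ for some $t:M\to A_g$, by Proposition \ref{les}. Since also $g'i=f=g'j$, each of the morphisms
$$\begin{pmatrix}i\\0\end{pmatrix},\quad
\begin{pmatrix}i\\f\end{pmatrix},\quad
\begin{pmatrix}j\\f\end{pmatrix},\quad
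\begin{pmatrix}j\\0\end{pmatrix}\ :\ Z\longrightarrow A_g\oplus M$$
is carried to the next by an elementary row operation, which is an automorphism of $A_g\oplus M$. By (E1), the first and the last are inflations with cones $\cone(i)\oplus M$ and $\cone(j)\oplus M$. These cones are thus isomorphic, and cancelling $M$ proves the claim.

Let $\Theta_X=\varphi(I(f,g)_X)$. The claim says that $I(f,g)_X=\varphi^{-1}(\Theta_X)$. As every $p$ occurs in a pair \eqref{match}, it follows that $D(f,g)_X=\psi^{-1}(\Theta_X)$. Finally, $\varphi$ is the restriction of a group homomorphism to a coset, so its fibres over $\Theta$ all have the same size. The same is true of $\psi$. Both fractions in the statement are therefore equal to $|\Theta_X|/|\Theta|$.
\end{proof}

\section{Hall algebras of extriangulated categories}
Let $(X,L)_Y$ be the set of inflations $X\to L$ with cone isomorphic to $Y$, and ${}_X(L,Y)$ the set of deflations $L\to Y$ with cocone isomorphic to $X$. Their sizes depend only on $[X]$, $[Y]$ and $[L]$, because conflations are closed under isomorphisms \cite[Proposition 3.7]{NP}.

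\begin{definition}\label{def}
For $X,Y,L\in\Cc$, put
$$F_{XY}^L=\frac{|(X,L)_Y|}{|\Aut X|}\frac{[X,L]}{[X,X]},\qquad
\widetilde F_{XY}^L=\frac{|{}_X(L,Y)|}{|\Aut Y|}\frac{[L,Y]}{[Y,Y]}.$$
On $\mathcal H(\Cc)=\bigoplus_{[X]}\mathbb Q\,u_{[X]}$, define two bilinear products by
$$u_{[X]}\ast u_{[Y]}=\sum_{[L]}F_{XY}^L\,u_{[L]},\qquad
u_{[X]}\bullet u_{[Y]}=\sum_{[L]}\widetilde F_{XY}^L\,u_{[L]}.$$
The sums are finite, since $\E(Y,X)$ is finite.
\end{definition}

The following is the main theorem of Wang, Wei and Zhang \cite[Theorem 4.2]{WWZ}, together with the formula \cite[Theorem 3.8]{WWZ} on which their definition rests.

\begin{theorem}\label{main}
We have $F_{XY}^L=\widetilde F_{XY}^L$ for all $X,Y,L\in\Cc$. The product $\ast=\bullet$ makes $\mathcal H(\Cc)$ an associative algebra with unit $u_{[0]}$.
\end{theorem}

All of it follows from one identity.

\begin{proposition}\label{mixed}
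For all $X,Y,Z\in\Cc$,
$$(u_{[Z]}\ast u_{[X]})\bullet u_{[Y]}=u_{[Z]}\ast(u_{[X]}\bullet u_{[Y]}).$$
\end{proposition}
\begin{proof}
We compare the coefficients of $u_{[M]}$. Put $N=|\Aut Z|\,|\Aut Y|\,[Z,Z][Y,Y]$. Below, $f$ runs over the inflations $Z\to M$ and $g$ over the deflations $M\to Y$, and for each of them we fix an $\E$-triangle as in \eqref{triangles}.

For fixed $g$, sort the elements $i$ of $(Z,A_g)_X$ according to the inflation $f=g'i$. This partitions $(Z,A_g)_X$ into the sets $I(f,g)_X$ with $gf=0$. Using \eqref{sizes} to eliminate $[Z,A_g]$, we find that the coefficient on the left is
\begin{align*}
\sum_{[A]}F_{ZX}^A\widetilde F_{AY}^M
&=\frac{[M,Y]}{N}\sum_g|(Z,A_g)_X|\,[Z,A_g]\\
&=\frac{[Z,M][M,Y]}{N\,[Z,Y]}\sum_{gf=0}\frac{|I(f,g)_X|}{|I(f,g)|}.
\end{align*}
Likewise, for fixed $f$, sort the elements $p$ of ${}_X(B_f,Y)$ according to the deflation $g=pf'$. The coefficient on the right is
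\begin{align*}
\sum_{[B]}F_{ZB}^M\widetilde F_{XY}^B
&=\frac{[Z,M]}{N}\sum_f|{}_X(B_f,Y)|\,[B_f,Y]\\
&=\frac{[Z,M][M,Y]}{N\,[Z,Y]}\sum_{gf=0}\frac{|D(f,g)_X|}{|D(f,g)|}.
\end{align*}
By Proposition \ref{key}, the two sums over pairs $(f,g)$ agree term by term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\E(0,Z)=0$, a conflation $Z\to L\to0$ is split. So $(Z,L)_0$ is the set of isomorphisms $Z\to L$, and $u_{[Z]}\ast u_{[0]}=u_{[Z]}$. Dually, $u_{[0]}\bullet u_{[Y]}=u_{[Y]}$. For $X=0$, Proposition \ref{mixed} therefore reads
$$u_{[Z]}\bullet u_{[Y]}=u_{[Z]}\ast u_{[Y]}.$$
Hence the two products coincide, and $u_{[0]}$ is a two-sided unit. For arbitrary $X$, Proposition \ref{mixed} is now the associative law.
\end{proof}

\begin{remark}\label{used}
Right local homological finiteness entered the proof only through two of its consequences. The groups $\Hom(X,Y)$ and $\E(X,Y)$ are finite, and $[X,Y]$ is a positive rational number, depending only on $[X]$ and $[Y]$, for which \eqref{kernels} holds.
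\end{remark}

\section{Left locally homologically finite categories}
We now replace the hypothesis of Section 3 by those of \cite[Section 6]{WWZ}. For $n>0$, let $\E_{\mathrm I}^{-n}$ and $\E_{\mathrm{II}}^{-n}$ be the two negative extension bifunctors of \cite{GNP}, and put $\E^0_{\mathrm I}=\E^0_{\mathrm{II}}=\Hom$. The hypotheses are these.
\begin{enumerate}
\item There are enough projective objects and enough injective objects in $\Cc$.
\item $\sum_{n\geq0}\dim_k\E_d^{-n}(X,Y)<\infty$ for $d\in\{\mathrm I,\mathrm{II}\}$ and all $X,Y\in\Cc$.
\item The maps $\Hom(J,x)$ and $\Hom(y,P)$ are injective whenever $J$ is an injective object, $P$ a projective object, $x$ an inflation and $y$ a deflation.
\end{enumerate}
By \cite[Section 5]{GNP}, a conflation $A\xrightarrow{x}B\xrightarrow{y}C$ and an object $T$ give long exact sequences
\begin{equation}\label{negative}
\begin{gathered}
\cdots\to\E_{\mathrm I}^{-1}(T,B)\to\E_{\mathrm I}^{-1}(T,C)\to\Hom(T,A)\to\Hom(T,B),\\
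\cdots\to\E_{\mathrm{II}}^{-1}(B,T)\to\E_{\mathrm{II}}^{-1}(A,T)\to\Hom(C,T)\to\Hom(B,T).
\end{gathered}
\end{equation}
By \cite[Proposition 5.30]{GNP}, the spaces $\E_{\mathrm I}^{-n}(X,Y)$ and $\E_{\mathrm{II}}^{-n}(X,Y)$ have the same dimension. Thus the number
$$\{X,Y\}=\prod_{n>0}|\E_d^{-n}(X,Y)|^{(-1)^n}$$
is independent of $d$. We recover \cite[Theorem 6.4]{WWZ}.

\begin{theorem}
Under {\rm(1)--(3)}, Theorem \ref{main} holds with $\{-,-\}$ in place of $[-,-]$ in Definition \ref{def}.
\end{theorem}
\begin{proof}
We check the conditions in Remark \ref{used}. The groups $\Hom(X,Y)$ are finite by (2). If $K\to P\to Y$ is a conflation with $P$ projective, then $\E(P,X)=0$. So $\E(Y,X)$ is a quotient of $\Hom(K,X)$, and it is finite too. Truncate the sequences \eqref{negative} at $\Ker\Hom(T,x)$ and $\Ker\Hom(y,T)$. Taking alternating products of orders then gives \eqref{kernels} for $\{-,-\}$.
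\end{proof}

\section{Comparisons with earlier proofs}
The closest precedent for Proposition \ref{key} is the work of Chen, Ding and Xu. In a triangulated category, the proposition follows from \cite[Lemma 2.3 and Proposition 2.4]{CDX} by rotating triangles. An earlier comparison of lifts is the second symmetry of \cite[Section 4]{XX2}. Rotation is not available in an extriangulated category, and we argued directly from (ET4), using row operations familiar from Schanuel's lemma. Identifying two products by substituting a unit is the device of Eckmann and Hilton \cite{EH}.

The difference lies in where the comparison is applied. In \cite{XX2,CDX} one starts from classes in $\E(X,Z)$ and $\E(Y,X)$, and their lifts determine the total object $M$. Here we start from a complex $Z\to M\to Y$, and its lifts determine the middle factor $X$. The resulting identity involves the numbers of inflations and deflations themselves, which is why its case $X=0$ is To\"en's formula.

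As a result, the proof uses no group actions or stabilizers, no decomposition of a morphism into invertible and radical parts, and no homotopy cartesian squares, all of which occur in \cite{XX1,WWZ}. It also uses no Riedtmann--Peng formula, good morphisms of triangles or defect functors. We make no claim about the larger algebras of \cite{CDX}, which are defined without local homological finiteness.

\end{document}
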